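\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmdepth}{Theorem~\ref{thm:depth}}
\newtheorem*{thmberge}{Theorem~\ref{thm:berge}}
\newtheorem*{corblank}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}

\begin{document}

\title[Bounded volume and the Berge conjecture]{Volumes of knots with lens space surgeries: Bounded volume and the Berge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hyperbolic knots of bounded volume that have lens space surgeries, without assuming that they are Berge knots. We show that the resulting lens spaces have continued fraction expansions of bounded length. We then prove the Berge conjecture for such knots when the surgery is in a homology class $(p,k)$ of Berge's family (VII) or (VIII) and $k/p$ is small in terms of the volume bound.
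\end{abstract}

\maketitle

\section{Introduction}

The Berge conjecture asserts that every knot in $S^3$ with an integral lens space surgery belongs to one of the twelve families of \cite{berge}. Greene \cite{greene} proved that these families account for all the lens spaces that occur and all the homology classes of dual knots. What remains is to show that each class contains no other knot with such a surgery. This is known for knots of genus $g$ with surgery slope at least $4g-1$ \cite{bakersmall}, for knots of tunnel number one \cite{lmp}, and for knots of genus at most five \cite{ss}.

Families (VII) and (VIII) consist of the curves on the fiber of a trefoil or the figure eight knot. Baker \cite{bakerI,bakerII} showed that these are the only families of unbounded volume. His examples are made by performing high powers of Dehn twists in the fiber. We take up the converse question of which other knots could have the same surgeries.

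Suppose integral surgery on $K$ yields a lens space $L$ of order $p$ with dual knot $K'$. We say the surgery has {\em type $(p,k)$} if the cores $C_1, C_2$ of the Heegaard solid tori of $L$ can be oriented so that
\[ [C_1] = k[K'] \quad\text{and}\quad [C_2] = (k+1)[K'] \quad\text{in } H_1(L). \]
These are the homology classes of families (VII) and (VIII). Our main result is
\begin{thmberge}
For each $V>0$ there is an $\varepsilon>0$ with the following property. If a hyperbolic knot $K$ of volume at most $V$ has a lens space surgery of type $(p,k)$ with $|k|<\varepsilon p$, then $K$ lies on the fiber of a trefoil or the figure eight knot, and the surgery slope is the slope of the fiber. In particular $K$ is a Berge knot.
\end{thmberge}

The ratio $k/p$ tends to $0$ as the innermost twisting in Baker's construction increases, and a Berge knot is determined by the homology class of its dual \cite{berge}. This gives the following.
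\begin{corblank}
Let $K$ and $J$ be curves that meet once on the fiber of a trefoil or the figure eight knot, and let $K_r$ be the image of $K$ under $r$ Dehn twists along $J$. Fix $V$. For all but finitely many $r$, a hyperbolic knot of volume at most $V$ with the same lens space surgery and dual homology class as $K_r$ is $K_r$ or its mirror image.
\end{corblank}

Along the way we show that large volume can be forced by the lens space alone. The {\em depth} $d(L)$ of $L=L(p,q)$ is, up to bounded error, the least length of a continued fraction expansion of $p/q$.
\begin{thmdepth}
The lens spaces obtained by surgery on hyperbolic knots in $S^3$ of volume at most $V$ have depth bounded in terms of $V$.
\end{thmdepth}

Theorem~\ref{thm:berge} falls short of the Berge conjecture for families (VII) and (VIII). We have not removed either the bound on volume or the bound on $k/p$, and our constants are not effective.

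To prove it, we pass to a limit of the Seifert surfaces of a sequence of counterexamples. The boundary of a surface approximating this limit determines a link of small Thurston norm in the lens space. We show that, after discarding components that cancel, such a link lies on parallel Heegaard tori. A count of boundary components then produces an annulus that joins the two cores and crosses $K$ once, and from this annulus we build the fiber.

Several ideas come from earlier work. Lemma~\ref{lem:collapse} is a variant of the analysis of cosmetic surgeries on links by Rieck and Yamashita \cite{ry}. The use of the Thurston norm under long fillings follows Baker--Taylor \cite{bt} and Baker--Motegi \cite{bm}. Proposition~\ref{prop:level} is an analogue for framed links of the theorem of Calegari and Gordon \cite[Theorem 5.2]{cg} on knots of small rational genus in lens spaces.

\section{Definitions}

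All $3$--manifolds are compact and orientable, with boundary a possibly empty union of tori. Except in Lemma~\ref{lem:collapse}, lens spaces have nontrivial finite fundamental group.

\subsection{Slopes and continued fractions}
Write $\Delta(s,s')$ for the minimal intersection number of two slopes on a torus. The {\em Farey graph} has the slopes as vertices, with edges joining pairs for which $\Delta=1$. Its path metric $d$ satisfies $d \le \Delta$. The Heegaard torus of a lens space $L$ is unique up to isotopy \cite{bonahon}, and we define $d(L)$ to be the Farey distance between the two meridians on it.

A sequence of slopes is {\em tame} if it is bounded in the Farey graph, and {\em wild} if its distance from a fixed slope tends to infinity. Every sequence has a tame or a wild subsequence.

A tame sequence has a subsequence that converges in $\R P^1$ to a rational slope. Indeed, join a fixed slope to its terms by paths of a fixed length. Pass to a subsequence so that each vertex of the path is either constant or takes distinct values. Only finitely many Farey edges exceed a given length in $\R P^1$, so all vertices after the last constant one converge to it.

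\subsection{Dehn surgery}
Given slopes $s=(s^1,\dots,s^\ell)$ on some of the boundary tori of $N$, write $N(s)$ for the Dehn filling. A sequence $s_n$ is {\em divergent} if for each $i$ the slopes $s_n^i$ are distinct.

We use two results from \cite{thurston}. If $N$ is hyperbolic and $s_n$ is divergent, then $N(s_n)$ is hyperbolic for large $n$, and the cores of the fillings are geodesics with disjoint embedded tubes whose radii tend to infinity. Conversely, a sequence of distinct hyperbolic manifolds of bounded volume has a subsequence of this form.

\subsection{The Thurston norm}
We regard the Thurston norm $x = x_X$ as a seminorm on $H^1(X;\R)$, and we use the following facts.
\begin{enumerate}
\item[(N1)] If $X$ is hyperbolic, then $x$ is a norm whose unit ball is a rational polytope. An integral class $\beta \neq 0$ is dual to an essential surface $S$ with $-\chi(S)=x(\beta)$, each of whose components has $\chi<0$, and whose boundary curves on each torus are coherently oriented \cite{thurstonnorm}.
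\item[(N2)] If $X$ is a union along tori of irreducible manifolds $X_i$, then $x_X(\rho) \le \sum x_{X_i}(\rho|X_i)$. Equality holds if the tori are incompressible \cite[Proposition 3.5]{en}.
\item[(N3)] If $X$ has boundary and is Seifert fibered over an orbifold $O$ with $\chi(O)\le 0$, then $x(\rho) = |\chi(O)|\,|\rho(h)|$, where $h$ is a regular fiber. Hence $|\rho(h)|\le 6x(\rho)$ when $\chi(O)<0$.
\item[(N4)] If $X$ is hyperbolic and $S$ is a norm minimizing surface disjoint from a boundary torus $T$, then $S$ remains norm minimizing in all but at most one filling of $T$ \cite[Corollary 2.4]{gabai2}.
\end{enumerate}

\subsection{Curves on once-punctured tori}
A lens space surgery on a hyperbolic knot $K$ is integral \cite{cgls}. If it has order $p$, then $2g(K)-1\le p$ \cite[Corollary 8.5]{kmos}. A curve having linking number $a$ with $K$ represents $a[K']$ in $H_1(L)$.

The linking form of $L$ takes the value $\pm 1/p$ on both $(K',K')$ and $(C_1,C_2)$. A surgery of type $(p,k)$ therefore satisfies
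\begin{equation}\label{eq:type}
k(k+1)\equiv \eta \pmod p, \qquad \eta=\pm1.
\end{equation}
In particular $p$ is odd.

\begin{lemma}\label{lem:torus}
Let $F\subset S^3$ be a once-punctured torus with boundary $\gamma$, and let $K$ and $J$ be curves on $F$ that meet once. Let $J_\pm$ be the push-offs of $J$ to the two sides of $F$, and let $Y$ be the result of surgery on $K$ along the slope of $F$. Then the exterior of $J_+\cup J_-$ in $Y$ is $T^2\times I$ if and only if $F$ is the fiber of a trefoil or the figure eight knot.
\end{lemma}

\begin{proof}
Put $K$ in the middle level of $F\times[-1,1]$. After surgery, the pair of pants $F-N(K)$ caps off to a disk bounded by $\gamma$. This disk cuts the surgered product into two pieces, each obtained from $F\times I$ by attaching a $2$--handle along $K$. These pieces are solid tori with cores $J_+$ and $J_-$.

So the exterior of $J_+\cup J_-$ in $Y$ is the exterior of $F$ with a $2$--handle attached along $\gamma$. This is also the $0$--surgery on $\gamma$ cut open along the capped off $F$. It is $T^2\times I$ when $F$ is a fiber.

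Conversely, if it is $T^2\times I$, then the $0$--surgery on $\gamma$ is a torus bundle. A knot whose $0$--surgery fibers is itself fibered \cite[Corollary 8.19]{gabai3}. Thus $\gamma$ is a nontrivial fibered knot, and $F$ has minimal genus and is its fiber. The fibered knots of genus one are the trefoils and the figure eight knot.
\end{proof}

When $F$ is a fiber, $J_+$ and $J_-$ are the two cores of $Y$ and their linking numbers with $K$ differ by one. Hence the surgery has type $(p,k)$. For the knots $K_r$ of the corollary, $k$ grows linearly in $r$. Since the quadratic forms $a^2+ab\pm b^2$ of these fibers do not represent zero, $p$ grows quadratically. So $k/p\to 0$, as claimed in the introduction.

\subsection{Small classes and level links}\label{sec:leveldefs}
Fix $\delta=1/100$. Let $\Lambda$ be a framed link in a lens space $L$, with exterior $X$. A class $\rho\in H^1(X;\Q)$ is {\em small} if
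\begin{enumerate}
\item $\rho$ takes a nonzero integer value on each meridian of $\Lambda$,
\item $|\rho(f)|<\delta$ for each framing curve $f$ of $\Lambda$, and
\item $x(\rho)<\delta$.
\end{enumerate}
By (1), $\rho$ induces a character $\bar\rho\colon H_1(L)\to\Q/\Z$.

The link $\Lambda$ is {\em level} if $L=V_1\cup (T^2\times I)\cup V_2$, with $V_1$ and $V_2$ solid tori, so that the components of $\Lambda$ are essential curves on distinct tori $T^2\times\{t\}$ and are framed by these tori.

Suppose $\Lambda$ is level and $\rho$ is small. On a torus $T^2\times\{t\}$ that misses $\Lambda$, the class $\rho$ is given by intersection with some $v\in H_1(T^2;\Q)$. As $t$ passes a component of slope $g$ with meridian $m$, the class $v$ changes by $\pm\rho(m)g$.

Group consecutive parallel components into {\em blocks}. Disregard any block across which $v$ does not change, regroup, and repeat. We are left with primitive classes $g_1,\dots,g_r$, consecutive ones being non-parallel, and classes $v_0,\dots,v_r$ such that
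\[ v_j-v_{j-1}=c_jg_j, \qquad c_j\in\Z-\{0\}, \qquad |v_{j-1}\cdot g_j|=|v_j\cdot g_j|<\delta. \]
We call these data the {\em profile} of $(\Lambda,\rho)$. The same definitions apply to links on concentric tori in a solid torus.

\begin{lemma}\label{lem:max}
Let $\|\cdot\|$ be a seminorm on $H_1(T^2;\Q)$. If $g,g'$ are non-parallel integral classes and $|v\cdot g|,|v\cdot g'|\le c$, then $\|v\|\le c(\|g\|+\|g'\|)$. Consequently a profile with $M=\max_j\|v_j\|$ satisfies
\[ \|g_j\|\le 2M \quad (1\le j\le r), \qquad \|v_j\|\le 4\delta M\quad (0<j<r). \]
\end{lemma}

\begin{proof}
Since $|g\cdot g'|\ge1$, the coordinates of $v$ in the basis $g,g'$ are at most $c$ in absolute value. In a profile, $\|g_j\|\le\|v_j-v_{j-1}\|\le 2M$. Now apply the first statement to $v_j$, $g_j$ and $g_{j+1}$.
\end{proof}

\section{Surgery descriptions of knots of bounded volume}

\subsection{Sequences of lens space fillings}
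In the next lemma $S^3$ counts as a lens space, of depth $1$, and connected sums are taken away from the links.

\begin{lemma}\label{lem:collapse}
Suppose that $B(s_n)$ is a lens space for all $n$, and that each coordinate of $s_n$ is tame or wild. Let $W_n$ be the link formed by the cores of the wild fillings. After passing to a subsequence, $(B(s_n),W_n)$ is a connected sum of a fixed number of pairs $(L_n^j,W_n^j)$ with the following properties.
\begin{enumerate}
\item $W_n^j$ consists of none, one, or both of the cores of a genus one splitting of the lens space $L_n^j$.
\item If $W_n^j$ is empty, then $d(L_n^j)$ is bounded. If $W_n^j$ has one component, then $d(L_n^j)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences freely and induct on $|\bdry B|$. The case of closed $B$ is trivial. If some coordinate is constant, we fill it and apply induction. So assume that $s_n$ is divergent.

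By treating prime summands separately, we may assume that $B$ is irreducible. We make a secondary induction on the number of its JSJ tori. The lemma is immediate if $B$ is a solid torus or $T^2\times I$, so assume it is neither.

For large $n$, the hyperbolic pieces of $B$ remain hyperbolic after filling, and the fibrations of the Seifert pieces extend over the fillings. Call a torus $T_i\subset\bdry B$ {\em regular} if it lies in a Seifert piece whose fiber $h$ satisfies $\Delta(s_n^i,h)=1$ for all $n$. We claim that there is a regular torus $T_i$ whose piece
\begin{enumerate}
\item[(a)] contains another torus $T_j$ of $\bdry B$, or
\item[(b)] is a cable space bounded by $T_i$ and a JSJ torus, or
\item[(c)] is all of $B$, and fibers over a disk with two cone points.
\end{enumerate}

Suppose first that $B$ has a JSJ torus. It compresses in $B(s_n)$, so some Seifert piece fills to a solid torus. A fibered solid torus has at most one exceptional fiber, which gives (a) or (b). Otherwise $B$ is Seifert fibered. If it has one boundary torus, then having infinitely many lens space fillings forces (c). If it has several, then (a) holds, since a lens space has at most two exceptional fibers, has base $S^2$ if it has two, and $B\ne T^2\times I$.

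In case (a), twist $B$ along a vertical annulus from $T_i$ to $T_j$ so that $s_n^i$ becomes constant. On $T_j$ this twisting fixes the fiber slope, so it preserves tameness and wildness. The pair $(B(s_n),W_n)$ is unchanged up to homeomorphism, and induction applies.

In case (b), $s_n^i$ is tame. The filled cable space is a solid torus whose meridian meets the fiber a fixed number of times, so these meridians are tame as well. Delete the cable space from $B$ and apply the secondary induction.

In case (c), $s_n^i$ is again tame. Each meridian on the Heegaard torus of $B(s_n)$ meets the fiber a fixed number of times, so the depth is bounded.
\end{proof}

\begin{prop}\label{prop:desc}
Let $K_n\subset S^3$ be distinct hyperbolic knots of bounded volume, with lens space surgeries $L_n$. After passing to a subsequence, there is a hyperbolic manifold $N$ with boundary tori $T,T_1,\dots,T_\ell$, and a divergent sequence $s_n$ on $T_1,\dots,T_\ell$, such that
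\begin{enumerate}
\item the exterior of $K_n$ is $N(s_n)$,
\item the meridian $\mu$ and the lens space slope $\lambda$ on $T$ do not depend on $n$,
\item every coordinate of $s_n$ is tame, and
\item $d(L_n)$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
The bound on volume gives (1). If the meridians or the lens space slopes took infinitely many values, some of the closed manifolds would be hyperbolic. This gives (2).

Assume each coordinate is tame or wild, and apply Lemma~\ref{lem:collapse} to both $N(\mu)$ and $N(\lambda)$. For $N(\mu)$ every summand has depth $1$, so the number of wild coordinates is even.

Suppose there are two wild coordinates. Let $N_n$ be obtained from $N$ by filling every $T_i$ except these two. For large $n$, $N_n$ is hyperbolic with three cusps, so $b_1(N_n)\ge 3$. Some nonzero integral class then vanishes on $T$. It is dual to a norm minimizing surface that is disjoint from $T$ and has negative Euler characteristic.

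By Lemma~\ref{lem:collapse}, both $N_n(\mu)$ and $N_n(\lambda)$ are connected sums of lens spaces, solid tori, and copies of $T^2\times I$. The Thurston norms of both therefore vanish identically, contrary to (N4). This proves (3), and (4) follows from Lemma~\ref{lem:collapse}.
\end{proof}

\subsection{The limit of the Seifert surfaces}
Keep the notation of Proposition~\ref{prop:desc}, and let $p_n$ be the order of $L_n$. By tameness, we may assume that each $s_n^i$ converges in $\R P^1$ to a slope $f_i$.

Let $\alpha_n\in H^1(N;\Z)$ be linking number with $K_n$. With suitable orientations,
\[ \alpha_n(\mu)=1,\qquad \alpha_n(\lambda)=p_n,\qquad \alpha_n(s_n^i)=0. \]
By (N1), the set
\[ \Pi=\{\beta\in H^1(N;\R) : \beta(\mu)=0,\ \beta(\lambda)=1,\ \beta(f_i)=0 \text{ for all } i,\ x(\beta)\le1\} \]
is a rational polytope.

\begin{lemma}\label{lem:limit}
If $p_n\to\infty$, then a subsequence of $\alpha_n/p_n$ converges to a class $\phi\in\Pi$.
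\end{lemma}

\begin{proof}
It suffices to show that $x(\alpha_n)\le(1+o(1))p_n$. Indeed $x$ is a norm, and the linear conditions pass to the limit.

Let $\Sigma$ be a minimal genus Seifert surface for $K_n$, so that $-\chi(\Sigma)\le p_n$. Straightening an ideal triangulation of $\Sigma$ in the hyperbolic manifold $N(s_n)$ gives a map of area at most $2\pi p_n$. The cores of the fillings have disjoint tubes of radius $R_n\to\infty$. By the coarea formula, for some $R\in[R_n-1,R_n]$ the map meets the boundaries of the tubes of radius $R$ in closed curves of total length at most $2\pi p_n$.

Let $\Sigma'$ be a component of the preimage of one of these tubes. In the boundary of the tube, $\bdry\Sigma'$ is homologous to $a$ meridians for some integer $a$. Its length is therefore at least $2\pi|a|\sinh R$. Remove $|a|$ disks from $\Sigma'$, and redefine the map so that it sends the rest of $\Sigma'$ into the boundary torus and the new boundary curves to meridians. The only obstruction to doing so is homological, and it vanishes.

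Doing this for every $\Sigma'$ gives a connected singular surface in $N$ with
\[ 0<-\chi\le p_n(1+1/\sinh R). \]
Its dual class is $1$ on $\mu$ and $0$ on each $s_n^i$, so it is $\alpha_n$. The norm defined by singular surfaces equals the Thurston norm \cite[Corollary 6.18]{gabai1}, and the estimate follows.
\end{proof}

\section{Volumes}

\begin{thm}\label{thm:depth}
The lens spaces obtained by surgery on hyperbolic knots in $S^3$ of volume at most $V$ have depth bounded in terms of $V$.
\end{thm}

\begin{proof}
A hyperbolic knot has finitely many lens space surgeries. So if the theorem failed, there would be distinct knots of volume at most $V$ with $d(L_n)\to\infty$. This contradicts Proposition~\ref{prop:desc}(4).
\end{proof}

\begin{thm}\label{thm:berge}
For each $V>0$ there is an $\varepsilon>0$ with the following property. If a hyperbolic knot $K$ of volume at most $V$ has a lens space surgery of type $(p,k)$ with $|k|<\varepsilon p$, then $K$ lies on the fiber of a trefoil or the figure eight knot, and the surgery slope is the slope of the fiber. In particular $K$ is a Berge knot.
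\end{thm}

The proof relies on Proposition~\ref{prop:level}, which extracts a level sublink from a link carrying a small class. That proposition is proved in Section~\ref{sec:small}.

\begin{proof}
Suppose that the conclusion fails for knots $K_n$ of volume at most $V$, with surgeries $L_n$ of type $(p_n,k_n)$ and $k_n/p_n\to0$. By \eqref{eq:type}, $p_n>1$ divides the odd number $k_n(k_n+1)\mp1$. Hence $|k_n|\to\infty$ and $p_n\to\infty$. We may assume that the knots are distinct, and we adopt the notation of Proposition~\ref{prop:desc} and Lemma~\ref{lem:limit}. In particular
\begin{equation}\label{eq:small}
\alpha_n(f_i)/p_n\to0 \quad\text{for each } i.
\end{equation}

\medskip
\noindent{\em Step 1: A surface approximating $\phi$.}

Write $\phi=\sum t_j\beta_j$ as a convex combination of the vertices of $\Pi$. Choose an integer $E\ge1$ so that each $E\beta_j$ is integral. By Dirichlet's theorem there is an integer $Q\ge1$ for which the numbers $Qt_j$ are all as close as we like to integers $a_j$. Then $a_j\ge0$ and $\sum a_j=Q$. Setting $D=QE$ and $\beta=E\sum a_j\beta_j$, we obtain an integral class with
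\[ \beta/D\in\Pi \qquad\text{and}\qquad x(D\phi-\beta)<\delta. \]

Let $S\subset N$ be dual to $\beta$ as in (N1). Then $-\chi(S)\le D$. The boundary of $S$ consists of $D$ copies of $\mu$ on $T$, and some number $e_i\ge0$ of copies of $f_i$ on each $T_i$. Neither $D$ nor $S$ depends on $n$.

\medskip
\noindent{\em Step 2: A link with a small class.}

Let $U_i\subset L_n$ be the solid torus attached to $T_i$. If $e_i>0$, let $J_i\subset U_i$ be a curve of slope $f_i$ on a torus parallel to $T_i$, framed by that torus. Let $\Lambda$ be the union of these $J_i$.

The class
\[ \rho=D\alpha_n/p_n-\beta \]
vanishes on $\lambda$, so it extends over the neighborhood of $K_n'$. It extends over the rest of the exterior of $\Lambda$ too. Indeed $\alpha_n$ extends over each $U_i$, while $S$ extends by $e_i$ annuli running from $T_i$ to $J_i$.

On the meridian of $J_i$, $\rho$ takes the value $\pm e_i$. On the framing curve it takes the value $D\alpha_n(f_i)/p_n$. For large $n$ the manifold $U_i-N(J_i)$ is Seifert fibered, with fiber $f_i$, over an annulus with at most one cone point. By (N2) and (N3), the norm of $\rho$ on the exterior of $\Lambda$ is at most
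\[ x_N(D\alpha_n/p_n-\beta)+\sum_i D|\alpha_n(f_i)|/p_n. \]
By Step 1 and \eqref{eq:small}, $\rho$ is small for large $n$. Moreover $\bar\rho(K_n')=\rho(\mu)=D/p_n$.

Now fix a large $n$, drop it from the notation, and put $\kappa=|k|$. We may assume that
\[ \kappa\ge100,\qquad D(\kappa+1)<\delta p,\qquad |\alpha(f_i)|<\delta p \text{ for all } i. \]
The order $p$ is odd and $\bar\rho$ is nontrivial. By Proposition~\ref{prop:level} there is a level sublink $\Lambda'\subset\Lambda$, with a small class $\rho'$ that has the same character as $\rho$ and agrees with $\rho$ on the meridians of $\Lambda'$. Label the splitting so that $V_1$ and $V_2$ have cores $C_1$ and $C_2$. Then
\begin{equation}\label{eq:cores}
\rho'(C_1)\equiv Dk/p, \qquad \rho'(C_2)\equiv D(k+1)/p \pmod 1.
\end{equation}

\medskip
\noindent{\em Step 3: The first and last blocks.}

Give $g\in H_1(T^2;\Q)$ the coordinates $(a,b)$, where $g=a[C_1]$ in $V_1$ and $g=b[C_2]$ in $V_2$. Put $\|g\|=\max(|a|,|b|)$. The meridians of $V_1$ and $V_2$ are $m_1=(0,p)$ and $m_2=(p,0)$, and we have $|g\cdot m_1|=|a|$ and $|g\cdot m_2|=|b|$.

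The integral classes are the pairs of integers with $ka\equiv(k+1)b \pmod p$. By \eqref{eq:type} this congruence is equivalent to $b\equiv qa$, and also to $a\equiv q'b$, where
\[ q=1-\eta k, \qquad q'=1+\eta(k+1). \]
Both $|q|$ and $|q'|$ are within $2$ of $\kappa$.

Consider the profile of $(\Lambda',\rho')$. We have $v_0=t_1m_1$ and $v_r=t_2m_2$, where up to sign $t_1$ and $t_2$ have the nonzero residues in \eqref{eq:cores}. If $g_1=\pm m_1$, then $v_1$ has the same form as $v_0$, and we disregard the first block. Likewise we disregard the last block if $g_r=\pm m_2$. Since $v_0\neq v_r$, at least one block remains.

Write $g_1=(a,b)$, so that $a\ne0$. From $|t_1a|=|v_0\cdot g_1|<\delta$ we get $|t_1|<\delta$, and hence
\[ |t_1|=D\kappa/p, \qquad |a|<\delta p/\kappa. \]
Thus $\|v_0\|=D\kappa$. In the same way $\|v_r\|=D|k+1|$.

By Lemma~\ref{lem:max}, the maximum of $\|v_j\|$ is attained at $j=0$ or $j=r$. It is therefore at most $D(\kappa+1)$, and so $|b|\le 2D(\kappa+1)<p/2$. Also $|qa|<p/2$. The congruence $b\equiv qa$ is thus an equality. Since $g_1$ is primitive, $g_1=\pm(1,q)$. Symmetrically $g_r=\pm(q',1)$.

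These two classes are not parallel, so $r\ge2$. Lemma~\ref{lem:max} then bounds both $\|v_1\|$ and $\|v_{r-1}\|$ by $4\delta D(\kappa+1)$. It follows that
\[ |c_1|,\ |c_r|\ \ge\ D\,\frac{(\kappa-1)-4\delta(\kappa+1)}{\kappa+2}\ \ge\ \frac{9D}{10}. \]

Let $I_1$ and $I_2$ be the sets of indices $i$ for which $J_i$ lies in the first and the last block respectively. We have shown that
\[ \sum_{i\in I_1}e_i\ge \frac{9D}{10} \qquad\text{and}\qquad \sum_{i\in I_2}e_i\ge \frac{9D}{10}. \]

Take $i\in I_1$ and $j\in I_2$. Then $J_i$ is a longitude of $V_1$, $J_j$ is a longitude of $V_2$, and the level of $J_i$ is the one nearer to $V_1$. So the exterior of $J_i\cup J_j$ in $L$ is $T^2\times I$. Furthermore $\alpha(f_i)\equiv\pm k$ and $\alpha(f_j)\equiv\pm(k+1)$ modulo $p$. All these numbers are less than $\delta p$ in absolute value, so
\begin{equation}\label{eq:degrees}
\alpha(f_i)=\pm k, \qquad \alpha(f_j)=\pm(k+1).
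\end{equation}

\medskip
\noindent{\em Step 4: A pair of pants.}

Call a boundary curve of $S$ {\em marked} if it lies on $T$, or on some $T_i$ with $i\in I_1\cup I_2$. There are at least $14D/5$ marked curves.

A component of $S$ with $u$ marked curves has $-\chi\ge u/2$, unless it is a pair of pants with all three boundary curves marked. Since $-\chi(S)\le D<7D/5$, some component $P$ is such a pair of pants.

The values of $\alpha$ on the three oriented boundary curves of $P$ sum to zero. By \eqref{eq:degrees}, each is $\pm1$, $\pm k$ or $\pm(k+1)$. As $\kappa\ge100$, one value of each kind must occur. Hence $\bdry P$ consists of $\mu$, a curve $f_i$ with $i\in I_1$, and a curve $f_j$ with $j\in I_2$.

\medskip
\noindent{\em Step 5: The fiber.}

In $S^3$, cap off $P$ with a meridian disk of $K$ and extend it to $J_i$ and $J_j$. The result is an embedded annulus $J\times[-1,1]$ with boundary $J_i\cup J_j$. The knot $K$ crosses it exactly once, say at a point of $J=J\times\{0\}$.

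Take a thin annulus with core $J$ that is transverse to $J\times[-1,1]$ and contains an arc of $K$ as a spanning arc. Attach to it a thin band along the rest of $K$, twisted so that $K$ has an annular neighborhood with framing $\lambda$. We obtain a once-punctured torus $F$ on which $K$ and $J$ meet once. Its slope on $K$ is $\lambda$, and the push-offs of $J$ are $J_i$ and $J_j$.

By Step 3, the exterior of these push-offs in $L$ is $T^2\times I$. By Lemma~\ref{lem:torus}, $F$ is the fiber of a trefoil or the figure eight knot. This contradicts the choice of $K$.
\end{proof}

\section{Links of Small Norm in Lens Spaces}\label{sec:small}

It remains to prove
\begin{prop}\label{prop:level}
Let $\Lambda$ be a framed link in a lens space $L$ of odd order, and let $\rho$ be a small class with $\bar\rho$ nontrivial. Then $\Lambda$ has a level sublink $\Lambda'$, with a small class $\rho'$ that has the same character as $\rho$ and agrees with $\rho$ on the meridians of $\Lambda'$.
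\end{prop}

\subsection{Hyperbolic pieces}

\begin{lemma}\label{lem:long}
Let $Y$ be hyperbolic, and let $\rho\in H^1(Y;\Q)$ have $x(\rho)<\delta$. Fill some of the boundary tori of $Y$ along slopes $m$ with $|\rho(m)|\ge1$. The result has infinite fundamental group and incompressible boundary.
\end{lemma}

\begin{proof}
Choose the cusp neighborhoods on which the shortest slopes have length $1$. They have disjoint interiors, and each cusp torus has area at least $\sqrt3/2$.

Let $S$ be a surface as in (N1) dual to a positive integral multiple $a\rho$. The total length of $\bdry S$ on any one cusp is at most $6|\chi(S)|<6a\delta$ by \cite[Theorem 5.1]{agol}. A filling slope $m$ meets $\bdry S$ at least $a$ times, so its length is at least
\[ \frac{a\sqrt3/2}{6a\delta}>2\pi. \]
By the Gromov--Thurston $2\pi$ theorem \cite{bh}, the filled manifold has a complete negatively curved metric of finite volume. The conclusion follows.
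\end{proof}

\subsection{Proof of Proposition~\ref{prop:level}}

\begin{proof}
Among the sublinks carrying a small class with the required character and values on meridians, choose one with the fewest components. Rename it $(\Lambda,\rho)$, and let $X$ be its exterior. It is nonempty because $\bar\rho$ is nontrivial. We show that it is level.

First, $X$ is irreducible. Otherwise some components of $\Lambda$ lie in a ball disjoint from the others. We could delete them without changing the character or increasing the norm.

If $X$ is a solid torus or $T^2\times I$, then $\Lambda$ consists of cores of a genus one splitting. A framed core is isotopic to its framing curve on a small concentric torus, so $\Lambda$ is level. We assume from now on that $X$ is neither.

Minimality also implies the following.
\begin{itemize}
\item[$(*)$] If an incompressible torus in $X$ bounds a solid torus $U\subset L$ with meridian $m$, then $\rho(m)$ is a nonzero integer.
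\end{itemize}
Indeed $U$ contains a component of $\Lambda$, and $m$ is homologous in $X$ to a sum of meridians of $\Lambda$. If $\rho(m)=0$, delete the components in $U$ and extend $\rho$ over $U$. By (N2) the norm does not increase. The character is unchanged because $H_1(L-U)\to H_1(L)$ is onto. This contradicts minimality.

Consider the JSJ decomposition of $X$. A lens space of odd order contains no Klein bottle, so every Seifert piece has a base orbifold of negative Euler characteristic. By (N2), $\rho$ has norm less than $\delta$ on each piece. By (N3),
\begin{equation}\label{eq:fiber}
|\rho(h)|<6\delta \quad\text{for the fiber $h$ of each Seifert piece.}
\end{equation}
The {\em sides} of a piece $Y$ are the closures of the components of $L-Y$. There is one for each boundary torus of $Y$.

\medskip
\noindent{\em Claim 1: If all sides of $Y$ are irreducible, then $Y$ is Seifert fibered and its fibration extends over the sides that are solid tori. The complement in $L$ of any other side is a solid torus.}

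Let $\widehat Y$ be the union of $Y$ with its solid torus sides. The other sides have incompressible boundary. Since $\pi_1(L)$ is finite, $\widehat Y$ is either all of $L$ or has compressible boundary. So $Y$ is not hyperbolic, by $(*)$ and Lemma~\ref{lem:long}.

By $(*)$ and \eqref{eq:fiber}, no solid torus side has the fiber of $Y$ as its meridian. Thus $\widehat Y$ is Seifert fibered. If it has boundary, it is a solid torus. This proves Claim 1.

\medskip
The complement of a side that lies in a ball contains a punctured copy of $L$, so it is not a solid torus. Under the hypothesis of Claim 1, therefore, every side that lies in a ball is a solid torus.

Every torus in $L$ bounds either a solid torus or a knot exterior contained in a ball. Choose such a region for each JSJ torus, and direct the corresponding edge of the JSJ tree away from it. Let $Y_0$ be a sink. By Claim 1, all sides of $Y_0$ are solid tori, and the fibration of $Y_0$ extends to a Seifert fibration of $L$. Its base is $S^2$, and it has at most two exceptional fibers.

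Now work outward from $Y_0$. Suppose that the piece $Y'$ has been treated, and that the next piece $Y$ lies in a solid torus side $U$ of $Y'$. The side $L-U$ of $Y$ is irreducible. Indeed it is either Seifert fibered with boundary, or the union of such a manifold and an irreducible side of $Y'$ along an incompressible torus. The remaining sides of $Y$ lie in $U$, so each is a solid torus or a knot exterior in a ball. By Claim 1 they are all solid tori, and the fibration of $Y$ extends to a Seifert fibration of $U$.

Call these remaining sides of $Y$, and all the sides of $Y_0$, the {\em inner sides}. Each inner side is a neighborhood of a regular or an exceptional fiber of the extended fibration.

Suppose a component of $\Lambda$ is a regular fiber $h$. Its framing curve $f$ differs from $h$ by a multiple of its meridian. Since $|\rho(f-h)|<7\delta<1$, this multiple is zero. So the component is framed by the fibration.

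\medskip
\noindent{\em Claim 2: An inner side bounded by a JSJ torus is a neighborhood of an exceptional fiber.}

Suppose not, and let $U$ be an innermost counterexample. Let $m$ be its meridian, and let $h\subset\bdry U$ be the fiber of the piece outside $U$. Then $|h\cdot m|=1$.

A fibered solid torus has at most one exceptional fiber, which is its core. By the choice of $U$, the JSJ tori in $U$ are therefore concentric. Every component of $\Lambda\cap U$ is a regular fiber, except possibly the core of $U$. We place the regular fibers on distinct concentric tori. If the core is an exceptional fiber belonging to $\Lambda$, we move it to its framing curve on a small concentric torus. Now $\Lambda\cap U$ is level in $U$.

Each piece in $U$ has at least one component of $\Lambda$ among its regular fibers, since it is not a solid torus or $T^2\times I$. Enclose these components in a fibered solid torus that contains no exceptional fiber. By $(*)$, the signed sum of the values of $\rho$ on their meridians is nonzero. Adjacent pieces have non-parallel fibers, and the framing of an exceptional core is not parallel to the fiber around it. So no block is disregarded when we form the profile, ordered from the core outward. In particular $g_r$ is the fiber of the outermost piece in $U$, and it is not parallel to $h$.

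Use the seminorm $\|v\|=|v\cdot m|$, and put $M=\max_j\|v_j\|$ and $g_{r+1}=h$. We have $\|v_0\|=0$, and by $(*)$
\[ M\ge\|v_r\|=|\rho(m)|\ge1=\|g_{r+1}\|. \]
By Lemma~\ref{lem:max} and \eqref{eq:fiber},
\[ \|v_j\|\le 6\delta\,(\|g_j\|+\|g_{j+1}\|)\le24\delta M<M \qquad (1\le j\le r). \]
This contradicts the definition of $M$ and proves Claim 2.

\medskip
Choose a genus one splitting of $L$ whose cores are fibers of the fibration extending that of $Y_0$, and include all its exceptional fibers. By Claim 2, every JSJ torus of $X$ is concentric about one of these cores. Each component of $\Lambda$ is then either a regular fiber framed by its fibration, or one of the two cores. Arranging the components on concentric tori as in the proof of Claim 2, we see that $\Lambda$ is level.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol} I.~Agol, {\em Bounds on exceptional Dehn filling}, Geom. Topol. {\bf 4} (2000), 431--449.

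\bibitem{bakersmall} K.~L.~Baker, {\em Small genus knots in lens spaces have small bridge number}, Algebr. Geom. Topol. {\bf 6} (2006), 1519--1621.

\bibitem{bakerI} K.~L.~Baker, {\em Surgery descriptions and volumes of Berge knots I: Large volume Berge knots}, J. Knot Theory Ramifications {\bf 17} (2008); arXiv:math/0509054.

\bibitem{bakerII} K.~L.~Baker, {\em Surgery descriptions and volumes of Berge knots II: Descriptions on the minimally twisted five chain link}, J. Knot Theory Ramifications {\bf 17} (2008); arXiv:math/0509055.

\bibitem{bm} K.~L.~Baker and K.~Motegi, {\em Seifert vs.\ slice genera of knots in twist families and a braid axis conjecture}, Proc. Lond. Math. Soc. {\bf 119} (2019).

\bibitem{bt} K.~L.~Baker and S.~A.~Taylor, {\em Dehn filling and the Thurston norm}, J. Differential Geom. {\bf 112} (2019); arXiv:1608.02443.

\bibitem{berge} J.~Berge, {\em Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.

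\bibitem{bh} S.~A.~Bleiler and C.~D.~Hodgson, {\em Spherical space forms and Dehn filling}, Topology {\bf 35} (1996), 809--833.

\bibitem{bonahon} F.~Bonahon, {\em Diff\'eotopies des espaces lenticulaires}, Topology {\bf 22} (1983), 305--314.

\bibitem{cg} D.~Calegari and C.~Gordon, {\em Knots with small rational genus}, Comment. Math. Helv. {\bf 88} (2013); arXiv:0912.1843.

\bibitem{cgls} M.~Culler, C.~McA.~Gordon, J.~Luecke, and P.~B.~Shalen, {\em Dehn surgery on knots}, Ann. of Math. {\bf 125} (1987), 237--300.

\bibitem{en} D.~Eisenbud and W.~Neumann, {\em Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton University Press, 1985.

\bibitem{gabai1} D.~Gabai, {\em Foliations and the topology of $3$--manifolds}, J. Differential Geom. {\bf 18} (1983), 445--503.

\bibitem{gabai2} D.~Gabai, {\em Foliations and the topology of $3$--manifolds II}, J. Differential Geom. {\bf 26} (1987), 461--478.

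\bibitem{gabai3} D.~Gabai, {\em Foliations and the topology of $3$--manifolds III}, J. Differential Geom. {\bf 26} (1987), 479--536.

\bibitem{greene} J.~E.~Greene, {\em The lens space realization problem}, Ann. of Math. {\bf 177} (2013), 449--511.

\bibitem{kmos} P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath, and Z.~Szab\'o, {\em Monopoles and lens space surgeries}, Ann. of Math. {\bf 165} (2007), 457--546.

\bibitem{lmp} T.~Li, Y.~Moriah, and T.~Pinsky, {\em Tunnel number one knots satisfy the Berge conjecture}, arXiv:1701.01421.

\bibitem{ry} Y.~Rieck and Y.~Yamashita, {\em Cosmetic surgery and the link volume of hyperbolic $3$--manifolds}, Algebr. Geom. Topol. {\bf 16} (2016); arXiv:1211.1839.

\bibitem{ss} M.~Schmalian and S.~Sivek, {\em Lens space surgeries on knots of small genus}, arXiv:2609.39260.

\bibitem{thurston} W.~P.~Thurston, {\em The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

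\bibitem{thurstonnorm} W.~P.~Thurston, {\em A norm for the homology of $3$--manifolds}, Mem. Amer. Math. Soc. {\bf 59} (1986), no.~339, 99--130.

\end{thebibliography}

\end{document}
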